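\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}

\title{Secant varieties of point-line flag varieties via quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernardi, Canino, and Isoldi showed that $\Fl(1,2;V_n)$, embedded by
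$\cO(1,1)$, has a defective $s$-th secant variety only for
$(n,s)=(3,2)$ and $(4,3)$, where the defect is one. Their proof
combines three nested inductions with computer verifications up to
$n=23$. We prove the full statement by a single induction from $n-2$
to $n$, with no use of a computer. A section of $\cO(1,1)$ is viewed
as a linear family of quadrics, and the flags are placed so that these
quadrics vanish one after another.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main result}

Let $V_n$ be a complex vector space of dimension $n\geq3$, and let
\[
F_{(2,1),n}\simeq\Fl(1,2;V_n)\subseteq\PP(\Sch_{(2,1)}V_n)
\]
be the variety of point-line flags, embedded by $\cO(1,1)$. Its
$s$-th secant variety $\sigma_s(F_{(2,1),n})$ is the closure of the
union of the spans of $s$ of its points. The cone over $F_{(2,1),n}$
has dimension $2n-2$ in a space of dimension $n(n^2-1)/3$, so a
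parameter count predicts the dimension
\[
\min\left\{\frac{n(n^2-1)}{3},\ s(2n-2)\right\}-1.
\]
The \emph{defect} is the amount by which the true dimension falls
short of this number. Bernardi, Canino, and Isoldi
\cite[Theorem~6.12]{BCI} proved that the defect is one for
$(n,s)\in\{(3,2),(4,3)\}$ and zero in every other case. We give a
short, self-contained proof of their classification; see
Theorem~\ref{thm:main}. The only fact about secant varieties that we
import is Terracini's Lemma.

A section of $\cO(1,1)$ is a linear family $y\mapsto Q_y$ of quadratic
forms on $V_n$ with $Q_x(x)=0$ for all $x$. It is singular at the flag
$\langle x\rangle\subset\langle x,y\rangle$ exactly when $Q_x$ and
$Q_y$ are both singular at $x$. By choosing a flag, we can therefore
choose two members of the family and give each a singular point.

We place most of the flags in a subspace $L$ of codimension two.
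Induction shows that the section vanishes on $\Fl(1,2;L)$, so that
$Q_y$ contains $L$ for every $y\in L$. Such quadrics form a space of
dimension only $2n-1$. We then distribute the flags so that, as $y$
runs through a basis of $L$, each $Q_y$ receives just enough
conditions to vanish. This direct argument takes the place of all the
auxiliary inductions.

\subsection{Previous work}

Baur and Draisma treated the case $n=3$ \cite{BD04,BD10}. Ranges of
nondefectivity for arbitrary flag varieties are due to Barbosa Freire,
Casarotti, and Massarenti \cite{BFCM} and to Taveira Blomenhofer and
Casarotti \cite{BC}. To our knowledge, the only earlier proof of the
complete classification is the one in \cite{BCI}. It derives an
interpolation problem from a general first-order theory of Schur
apolarity, which we neither use nor reprove. It then solves that
problem by three nested inductions of step six. These rest on the
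computed rank of a $432\times432$ matrix and on twenty-five initial
cases checked by computer. The case $n=4$ uses a computer as well.

Our argument, like theirs, belongs to the Horace method of Alexander
and Hirschowitz \cite{AH}. Specialization to subspaces of higher
codimension is the idea behind Brambilla and Ottaviani's treatment of
cubics \cite{BO}. Abo and Brambilla \cite{AB} used codimension two for
$\PP^m\times\PP^n$ embedded by $\cO(1,2)$, and our handling of one
quadric at a time is related to the splitting technique of
\cite{AOP,AB}. The line joining two singular points, which appears in
Proposition~\ref{prop:trace}, is a familiar tool for cubics; see for
instance \cite{Ch}. The sections that account for the two defects are
those of \cite[proof of Theorem~5.1]{BCI}. What we add is the direct
treatment of the residual system in Proposition~\ref{prop:residual},
and the cyclic configurations that settle the initial cases by hand.

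\subsection{Organization of the paper}

Section~\ref{sec:prelim} restates the problem in terms of quadrics and
proves three elementary lemmas. Section~\ref{sec:low} deals with
$n\leq6$. Section~\ref{sec:induction} carries out the induction and
concludes with the classification.

\section{Quadrics, flag varieties, and secant varieties}
\label{sec:prelim}

\noindent We write $V=V_n$. A \emph{quadric} is a quadratic form $Q$,
possibly zero, and $Q(\cdot,\cdot)$ is its polar form. It is
\emph{singular at} $x$ if $Q(x,\cdot)=0$.

\subsection{Conormal spaces and Terracini's Lemma}

Let $W(V)$ be the space of trilinear forms $f(a,b;c)$ on $V$ that are
symmetric in $a,b$ and satisfy
\begin{equation}\label{eq:cyclic}
f(a,b;c)+f(b,c;a)+f(c,a;b)=0.
\end{equation}
This is the kernel of $\Sym^2V^*\otimes V^*\to\Sym^3V^*$, hence the
irreducible module $\Sch_{(2,1)}V^*$, of dimension $n(n^2-1)/3$. Given
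$f\in W(V)$, put $Q_y(x)=f(x,x;y)$. The quadric $Q_y$ depends linearly
on $y$, and \eqref{eq:cyclic} gives
\begin{equation}\label{eq:euler}
Q_x(x)=0,\qquad Q_v(x)=-2Q_x(x,v).
\end{equation}

\begin{definition}
A form $f\in W(V)$ is \emph{singular at the pair} $(x,y)\in V\times V$
if $Q_x$ and $Q_y$ are singular at $x$. We denote by $h(n,s)$ the
smallest dimension, over all choices of $s$ pairs, of the space of
forms singular at each of them.
\end{definition}

The conditions are linear in $f$ and polynomial in the pairs, so the
minimum is attained at general pairs. By \eqref{eq:euler},
\begin{equation}\label{eq:base}
f\text{ singular at }(x,y)
\quad\Longrightarrow\quad
Q_v(x)=0\ \text{ for every }v\in V.
\end{equation}

\begin{proposition}\label{prop:terracini}
Singularity at a linearly independent pair imposes $2n-2$ conditions
on $W(V)$, and
\[
\dim\sigma_s(F_{(2,1),n})=\frac{n(n^2-1)}{3}-1-h(n,s).
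\]
\end{proposition}

\begin{proof}
For independent $x,y$, consider the nonzero functional
$f\mapsto f(x,x;y)$. Replacing $(x,y)$ by
$(\alpha x,\beta y+\gamma x)$ multiplies it by $\alpha^2\beta$. It is
therefore a highest-weight vector of $W(V)^*=\Sch_{(2,1)}V$, and these
functionals form a single $\GL(V)$-orbit, the punctured cone over
$F_{(2,1),n}$. Differentiating in $x$ and $y$, we see that the tangent
space to the cone, of dimension $2n-2$, is spanned by the functionals
$Q_y(x,v)$ and $Q_v(x)$, for $v\in V$. By \eqref{eq:euler}, its
annihilator consists of the forms singular at $(x,y)$. The formula now
follows from Terracini's Lemma \cite{Ter}: the cone over the $s$-th
secant variety has the same dimension as the sum of the affine tangent
spaces at $s$ general points.
\end{proof}

\begin{remark}[Critical values]\label{rem:critical}
Set $s_n=n(n+1)/6$, so that $\dim W(V)=(2n-2)s_n$. We have
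\[
h(n,s)\geq\max\{0,\,(2n-2)(s_n-s)\},
\]
and the difference between the two sides is the defect. We call
$h(n,s)$ \emph{expected} if equality holds. Since
$0\leq h(n,s)-h(n,s+1)\leq2n-2$, all the values $h(n,s)$ are expected
as soon as those at $s=\lfloor s_n\rfloor$ and $s=\lceil s_n\rceil$
are.
\end{remark}

\subsection{Three elementary lemmas}

\begin{lemma}[Quadrics containing a subspace of codimension two]
\label{lem:quadric}
Let $V=E\oplus L$ with $\dim E=2$, and let $Q$ be a quadric vanishing
on $L$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Suppose that $Q$ is singular at $x\notin L$, and let $t\in V^*$
be an equation of $L+\C x$. Then $Q=t\psi$ for a linear form $\psi$
with $\psi(x)=0$, and $2Q(u,\cdot)=\psi(u)\,t$ for all $u\in L$.
\item Suppose that $Q$ is singular along a subspace $Z\subseteq L$ and
vanishes at three pairwise nonproportional vectors of $E$. Suppose
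also that, for each $b$ in a subset of $L$ spanning $L/Z$, there is a
basis $e,e'$ of $E$ with $Q(e+b)=Q(e'+b)=0$. Then $Q=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $Q$ vanishes on $L+\C x$, so $Q=t\psi$. For $u\in L+\C x$ we
get $2Q(u,\cdot)=\psi(u)t$, and $u=x$ gives $\psi(x)=0$. In (ii), the
three vectors force $Q|_E=0$. Hence $Q(e+b)=2Q(e,b)$, so $Q(E,b)=0$
for each $b$. Thus $Q(E,L)=0$ and $Q=0$.
\end{proof}

\begin{lemma}[The last three quadrics]\label{lem:last}
Let $V=\langle x_0,y_0,z\rangle\oplus L'$ with $\dim L'=n-3$. Let
$f\in W(V)$ be singular at $(x_0,y_0)$, with $Q_y=0$ for all
$y\in L'$. Suppose that all the quadrics $Q_v$ vanish at $n-1$ vectors
which lie outside $\langle x_0,y_0\rangle+L'$ and form a basis of $V$
together with $x_0$. Then $f=0$.
\end{lemma}

\begin{proof}
Let $\xi,\eta,\zeta$ be the linear forms vanishing on $L'$ and dual to
$x_0,y_0,z$. The identity $Q_x(x)=0$ reads
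\[
\xi Q_{x_0}+\eta Q_{y_0}+\zeta Q_z=0.
\]
Differentiating along $x_0$ gives
$Q_{x_0}+\zeta\,\partial_{x_0}Q_z=0$. So $\zeta$ divides $Q_{x_0}$,
and by the displayed identity it divides $Q_{y_0}$ too. Write
$Q_{x_0}=\zeta\alpha$ and $Q_{y_0}=\zeta\beta$. The linear forms
$\alpha,\beta$ vanish at $x_0$, because both quadrics are singular
there. They also vanish at the $n-1$ given vectors, where
$\zeta\neq0$. Thus $Q_{x_0}=Q_{y_0}=0$, and then $Q_z=0$.
\end{proof}

\begin{lemma}[Two flags with the same point]\label{lem:twins}
Let $\dim L=m\geq2$ and $2r\geq3(m-1)$. Let $(u_i,w_i)$,
$1\leq i\leq r$, be pairs in $L$ such that any $m$ of these $2r$
vectors are independent. Let $T\subseteq W(L)$ be a subspace of
dimension at least two whose elements are singular at all these pairs.
Then there are $v,y,y'\in L$ such that the equations
$f(v,v;y)=f(v,v;y')=0$ impose two independent conditions on $T$.
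\end{lemma}

\begin{proof}
Take independent $f,g\in T$. It suffices to find $v$ for which the
linear forms $f(v,v;\cdot)$ and $g(v,v;\cdot)$ are independent.
Suppose that there is none. Write $f(v,v;y)=\phi(v)\,\omega(v,y)$,
where $\omega$ is linear in $y$ and its coefficients are homogeneous
polynomials in $v$ without common factor. Then
$g(v,v;y)=\gamma(v)\,\omega(v,y)$ for a rational function $\gamma$,
which must be a polynomial of the same degree as $\phi$. This degree
is not $0$, since $f$ and $g$ are independent. It is not $2$, since
$\omega(v,v)=0$ and $\omega\neq0$. So $\phi$ is linear and $\omega$ is
a nonzero alternating bilinear form.

At least $r-m+1$ indices satisfy $\phi(u_i)\neq0$. For such an index,
a quadric $\phi\psi$ is singular at $u_i$ only if $\psi=0$, so $u_i$
and $w_i$ lie in the kernel of $\omega$. As $2(r-m+1)\geq m-1$, the
form $\omega$ has rank at most one. Being alternating, it is zero, a
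contradiction.
\end{proof}

\section{Low-dimensional flag varieties}\label{sec:low}

\noindent Given vectors $e_a$ spanning $V$, we write
$[ab|c]=f(e_a,e_b;e_c)$. If they form a basis, then \eqref{eq:cyclic}
shows that coordinates on $W(V)$ are given by the symbols $[ab|a]$
with $a\neq b$, together with any two of the three symbols on each set
of three distinct indices.

\subsection{Cyclic configurations}

\begin{proposition}\label{prop:cyclic}
One has $h(3,3)=h(4,4)=h(5,5)=h(6,7)=0$.
\end{proposition}

\begin{proof}
Let $V$ be spanned by vectors $e_a$, $a\in\Z/s$. For $s=n\leq5$ they
form a basis, and for $(n,s)=(6,7)$ they satisfy the single relation
$\sum_ae_a=0$. Let $f$ be singular at the $s$ pairs
$(e_a,\,e_{a+1}-e_{a-1})$. Then every symbol with a repeated index
vanishes, and
\begin{equation}\label{eq:shift}
[ab|a+1]=[ab|a-1].
\end{equation}
These relations are invariant under translation of the indices, and so
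are their consequences below. From \eqref{eq:shift} we get
$[01|2]=[01|{-1}]=0$. Then $[02|1]=0$ by \eqref{eq:cyclic}, and
$[02|3]=[02|{-1}]=0$ by \eqref{eq:shift}. In other words,
\begin{equation}\label{eq:zeros}
[ab|c]=0\qquad\text{if }b-a\in\{\pm1,\pm2\}
\text{ and }c\in\{a\pm1,b\pm1\}.
\end{equation}
For $s\leq4$, this covers all symbols with distinct indices. For
$s=5$, it covers all but the translates of
$[01|3]=-[13|0]-[30|1]$, which therefore vanish too.

Now let $s=7$. We have the further relations
$\sum_a[ab|c]=\sum_c[ab|c]=0$. Set $A_a=[a,a+3|a+1]$. By
\eqref{eq:zeros}, the relation $\sum_a[a0|1]=0$ says that
$[04|1]=-A_0$. Translating by $3$ gives $[03|4]=-A_3$. Hence
\eqref{eq:shift} and $\sum_c[03|c]=0$ yield
\[
[03|1]=[03|6]=A_0,\qquad [03|2]=[03|4]=-A_3,\qquad
[03|5]=2A_3-2A_0.
\]
Next, \eqref{eq:cyclic} and $\sum_c[01|c]=0$ yield
\[
[01|3]=-[03|1]=-A_0,\qquad
[01|4]=-[04|1]-[14|0]=A_0-A_1,\qquad
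[01|5]=A_1.
\]
Finally, the relations $\sum_a[a0|2]=\sum_a[a0|3]=0$ give
\begin{align*}
[50|2]&=-[30|2]-[40|2]-[60|2]=A_3+(2A_4-2A_0)+A_6,\\
[50|3]&=-[10|3]-[40|3]-[60|3]=A_0-A_4+(A_0-A_6).
\end{align*}
Therefore $0=\sum_c[50|c]=[50|2]+[50|3]=A_3+A_4$. So $A_{a+1}=-A_a$
for every $a$. Since $7$ is odd, all the $A_a$ vanish, and with them
all the symbols.
\end{proof}

\subsection{The two defective cases}

\begin{proposition}\label{prop:defective}
One has $h(3,2)=1$, $h(4,2)=8$, and $h(4,3)=3$.
\end{proposition}

\begin{proof}
Given $n-1$ pairs $(x_i,y_i)$, choose a linear form $\alpha\neq0$
vanishing at every $x_i$. For each alternating form $\omega$ with
$\omega(x_i,y_i)=0$ for all $i$, the quadrics
$Q_y=\alpha\cdot\omega(\cdot,y)$ define an element of $W(V)$ singular
at all the pairs. Hence $h(n,n-1)\geq\binom n2-(n-1)$, which gives
$h(3,2)\geq1$ and $h(4,3)\geq3$.

For $n=3$, a form singular at $(e_1,e_3)$ and $(e_2,e_3)$ has
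$[ab|a]=0$ for all $a,b$, and $[12|3]=0$. It is determined by
$[13|2]$, so $h(3,2)\leq1$.

For $n=4$, the six conditions at $(e_1,e_2)$ involve only symbols with
at least two of their three entries in $\{1,2\}$. Those at $(e_3,e_4)$
involve only the other symbols. Thus $h(4,2)=20-12=8$.

Finally, take a basis $e_a$, $a\in\Z/3\cup\{\infty\}$, and let $f$ be
singular at $(e_a,\,e_{a+1}+e_\infty)$ for $a\in\Z/3$. For these $a$
and all $b$, we have $[ab|a]=0$ and $[ab|a+1]=-[ab|\infty]$. Taking
$b=a+1$, $a-1$, $\infty$ in turn gives
\[
[a,a+1|\infty]=0,\qquad [a,a-1|a+1]=0,\qquad
[a\infty|\infty]=-[a\infty|a+1].
\]
So the three numbers $[a\infty|a+1]$ determine $f$, and $h(4,3)\leq3$.
\end{proof}

\section{Secant varieties of
\texorpdfstring{$F_{(2,1),n}$}{F(2,1;n)} in higher dimension}
\label{sec:induction}

\subsection{Numerical data and specialization}

Let $n\geq7$, and set $m=n-2$, $r=\lfloor s_m\rfloor$, and
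$k=\lfloor s_n\rfloor-r$. There are three cases.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
 & \text{Case A} & \text{Case B} & \text{Case C}\\ \hline
n & 3p+2\ \ (p\geq2) & 3p+3\ \ (p\geq2) & 3p+4\ \ (p\geq1)\\
r & p(3p+1)/2 & 3p(p+1)/2 & (3p+2)(p+1)/2\\
k & 2p+1 & 2p+2 & 2p+2\\
\text{expected }h(m,r) & 0 & 2p & 0\\
\text{expected }h(n,r+k) & 0 & 0 & 2p+2
\end{array}
\]
Case A shows the whole mechanism, and the reader may wish to follow it
first.

Fix a decomposition $V=E\oplus L$ with $\dim E=2$, and a basis
$x_0,y_0$ of $E$. Fix nonzero vectors $e_j,e_j'$ ($1\leq j\leq p$) and
$e_*,e_*'$ in $E$. We take these vectors and $x_0$ pairwise
nonproportional, with one exception:
\[
\text{in Case B,}\qquad e_j'=e_{j+1}\qquad(\text{indices modulo }p).
\]
As $p\geq2$ in that case, $e_j,e_j'$ is always a basis of $E$.

\begin{definition}
A \emph{configuration} is an arbitrary choice of vectors
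$a_j,a_j',y_j,y_j'$ ($1\leq j\leq p$), $a_*,a_*',y_*$, and $u_i,w_i$
($1\leq i\leq r$), all in $L$. We put
\[
x_j=e_j+a_j,\qquad x_j'=e_j'+a_j',\qquad
x_*=e_*+a_*,\qquad x_*'=e_*'+a_*'.
\]
The $r$ \emph{inner pairs} are the $(u_i,w_i)$. The $k$ \emph{outer
pairs} are
\[
(x_0,y_0),\qquad (x_j,y_j),\ (x_j',y_j')\quad(1\leq j\leq p),
\qquad\text{and, in Cases B and C, }(x_*,y_*).
\]
Their first members are the \emph{outer vectors}. The vector $x_*'$ is
auxiliary and is used only in Case C. Let $S\subseteq W(V)$ be the
space of forms singular at all inner and outer pairs. The
\emph{residual space} $R\subseteq S$ consists of those whose
restriction to $L$ is zero in $W(L)$.
\end{definition}

Configurations form an affine space. Hence finitely many open
conditions hold simultaneously as soon as each holds for some
configuration. This lets us study $S/R$ and $R$ separately.

\subsection{The trace}

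\begin{proposition}\label{prop:trace}
If $h(m,r)$ is expected, then $S=R$ for a general configuration.
\end{proposition}

\begin{proof}
The restriction of $f\in S$ to $L$ lies in the space $T\subseteq W(L)$
of forms singular at the inner pairs. For general inner pairs, $T=0$
in Cases A and C, and $\dim T=2p$ in Case B.

In Case B, the vector $v_j=x_j'-x_{j+1}=a_j'-a_{j+1}$ lies in $L$.
Each of the quadrics $Q_{y_j'}$ and $Q_{y_{j+1}}$ is singular at one
of $x_j',x_{j+1}$ and vanishes at the other by \eqref{eq:base}. So it
vanishes on their span, and
\begin{equation}\label{eq:twins}
f(v_j,v_j;y_j')=f(v_j,v_j;y_{j+1})=0\qquad(1\leq j\leq p).
\end{equation}
The $p$ triples $(v_j,y_j',y_{j+1})$ can be prescribed arbitrarily,
and $2r=3p(p+1)\geq9p=3(m-1)$. Applying Lemma~\ref{lem:twins} $p$
times, we obtain a configuration in which no nonzero element of $T$
satisfies \eqref{eq:twins}. This is an open condition.
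\end{proof}

\subsection{The residual space}

\begin{proposition}\label{prop:residual}
For a general configuration, $R=0$ in Cases A and B. In Case C,
$\dim R\leq2p+2$, and no nonzero element of $R$ is singular at
$(x_*',y_*)$.
\end{proposition}

The assertions are open conditions, so one configuration suffices. We
first construct it.

\medskip
\noindent\textit{A basis of $L$.}
Let $c=m-k$, which equals $p-1$ in Cases A and B and $p$ in Case C.
Choose the $k-1$ vectors $y_j,y_j'$ and (in Cases B and C) $y_*$
independent, and complete them to a basis of $L$ by
$z_1,\ldots,z_c,z$. Let $L'$ be the span of the basis vectors other
than $z$. Let $Y$ be the span of all $y_j,y_j'$, together with $y_*$
in Case C only. Set $d=\dim Y+1$.

\medskip
\noindent\textit{The inner pairs.}
Form a list $\ell_1,\ldots,\ell_{2\rho}$ by writing the vectors
\[
y_1+y_1',\ \ldots,\ y_p+y_p',\ z_1,\ \ldots,\ z_c,\ z
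\]
in this order, each repeated consecutively with the following
multiplicity.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
 & \text{Case A} & \text{Case B} & \text{Case C}\\ \hline
y_1+y_1' & p+1 & p+1 & p+2\\
y_j+y_j'\ \ (2\leq j\leq p) & p+1 & p+2 & p+2\\
z_\nu\ \ (1\leq\nu\leq c) & d=2p+1 & d=2p+1 & d=2p+2\\
z & p+1 & 0 & p+2\\ \hline
\text{total }2\rho & 3p^2+p & 3p^2+p-2 & 3p^2+5p+2
\end{array}
\]
For $1\leq i\leq\rho$, take
\[
w_i=\ell_i,\qquad u_i\in\ell_{\rho+i}+Y,
\]
and call $\ell_i$ and $\ell_{\rho+i}$ the \emph{labels} of $u_i$. They
name the two quadrics that will be shown to be singular at $u_i$. In
Cases A and C we have $\rho=r$. In Case B we have $\rho=r-(p+1)$, and
the remaining $p+1$ inner pairs are
\begin{equation}\label{eq:extra}
\bigl(u(v),\ y_*+v\bigr),\qquad u(v)\in z+Y,\qquad
v\in\{y_1,y_1',z_1,\ldots,z_{p-1}\}.
\end{equation}

Every multiplicity is at most $d$, and $d\leq\rho$ in the stated
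ranges of $p$. So a vector of multiplicity $\mu$ labels $u_i$ for
exactly $\mu$ indices $i$, and $z$ occurs only in the second half of
the list. In particular, in every case, $n-k$ of the vectors
$u_1,\ldots,u_r$ lie in $z+Y$.

The entries $y_j+y_j'$ number $p^2+p$, $p^2+2p-1$, and $p^2+2p$ in the
three cases. This is at most $\rho+1$; in Case B the inequality reads
$(p-1)(p-2)\geq0$. Hence $\ell_{\rho+i}\notin Y$ for $i\geq2$.

Take $u_1=\ell_{\rho+1}$, and choose $u_2,\ldots,u_r$ successively as
general elements of their cosets. Each of these cosets spans a space
of dimension $d$, so it is not contained in the span of $d-1$ earlier
vectors. Thus \emph{any $d$ of the $u_i$ are independent}. In
particular, the $u_i$ with label $z_\nu$ span a subspace
$Z_\nu\subseteq L$ of dimension $d$.

\begin{example}
For $n=7$, the basis of $L$ is $y_1,y_1',y_*,z_1,z$, and
$u_1,\ldots,u_5$ have the labels
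\[
(y_1+y_1',\,z_1),\quad (y_1+y_1',\,z_1),\quad (y_1+y_1',\,z),\quad
(z_1,\,z),\quad (z_1,\,z).
\]
\end{example}

\noindent\textit{The outer vectors.}
It remains to choose $a_j,a_j',a_*,a_*'$, and we take them general.

\begin{lemma}\label{lem:general}
For general $a_j,a_j',a_*,a_*'\in L$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item No outer vector other than $x_0$ lies in $E+L'$.
\item Any $n$ vectors consisting of $x_0$, one or more other outer
vectors, and at most $d$ of the $u_i$ form a basis of $V$.
\item Let $1\leq\nu\leq c$, and let $Q$ be a quadric that vanishes on
$L$ and at the outer vectors and is singular along $Z_\nu$. Assume
also that $Q(x_*+u(z_\nu))=0$ in Case B, and that $Q(x_*')=0$ in
Case C. Then $Q=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are finitely many open conditions, so we may satisfy each by a
separate choice. Part (i) is clear. For (ii), put $a=0$ for one of the
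chosen outer vectors other than $x_0$; with $x_0$, it spans $E$. Let
the vectors $a$ of the others complete the chosen $u_i$ to a basis of
$L$.

For (iii), the space $L/Z_\nu$ has dimension $p-1$ in Case A and $p$
otherwise. Each of the following choices puts us in the situation of
Lemma~\ref{lem:quadric}(ii), with $x_0$ as one of the three vectors of
$E$.
\begin{itemize}[leftmargin=*]
\item In Case A, take $a_1=a_1'=0$, and let $a_j=a_j'$
($2\leq j\leq p$) give a basis of $L/Z_\nu$.
\item In Case C, take $a_*=a_*'=0$, and let $a_j=a_j'$
($1\leq j\leq p$) give a basis of $L/Z_\nu$.
\item In Case B, the vector $u=u(z_\nu)$ is not in $Z_\nu$, because
$Z_\nu\subseteq L'$. Take $a_1=a_*=0$ and $a_1'=u$, so that $Q$
vanishes at $e_1'+u$ and $e_*+u$. Let $a_j=a_j'$ ($2\leq j\leq p$)
complete $u$ to a basis of $L/Z_\nu$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:residual}]
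We use the configuration just constructed. Let $f\in R$. In Case C,
assume for the moment that
\begin{equation}\label{eq:caseC}
Q_{y_*}=0,\qquad Q_{z_\nu}(x_*')=0\quad(1\leq\nu\leq p).
\end{equation}
We show that $f=0$.

For $y\in L$, the quadric $Q_y$ vanishes on $L$ and, by
\eqref{eq:base}, at all the outer vectors. Applying
Lemma~\ref{lem:quadric}(i) at the outer pairs, we write
\[
Q_{y_j}=t_j\psi_j,\qquad Q_{y_j'}=t_j'\psi_j',\qquad
\text{and, in Cases B and C, }\ Q_{y_*}=t_*\psi_*.
\]
Each $\psi$ vanishes at its own outer vector, and at every outer
vector where its cofactor $t$ is nonzero. So it vanishes at all $k$
outer vectors, except that in Case B we must omit $x_{j-1}'$ for
$\psi_j$ and $x_{j+1}$ for $\psi_j'$.

\smallskip
\noindent\textit{Step 1: $Q_y=0$ for $y\in Y$.}
If $u_i$ has the label $y_j+y_j'$, then this label equals $w_i$, or
else $i=1$ and it equals $u_1$. Either way, $Q_{y_j}+Q_{y_j'}$ is
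singular at $u_i$, that is,
\[
\psi_j(u_i)\,t_j+\psi_j'(u_i)\,t_j'=0.
\]
Since $t_j$ and $t_j'$ are independent, $\psi_j(u_i)=\psi_j'(u_i)=0$.
In Case B, the same argument applied to \eqref{eq:extra} gives
$\psi_1(u(y_1))=\psi_1'(u(y_1'))=0$. The number of zeros found for
each $\psi_j$ and each $\psi_j'$ is thus
\[
k+(p+1),\qquad (k-1)+(p+2),\qquad k+(p+2)
\]
in Cases A, B, and C, respectively. This is $n$ in every case, so
$\psi_j=\psi_j'=0$ by Lemma~\ref{lem:general}(ii). In Case C, the
remaining generator $y_*$ of $Y$ is covered by \eqref{eq:caseC}.

\smallskip
\noindent\textit{Step 2: $Q_{z_\nu}=0$ for $1\leq\nu\leq c$.}
By Step 1, $Q_{u_i}=Q_{\ell_{\rho+i}}$ for $i\leq\rho$. So the
quadrics of both labels of $u_i$ are singular at $u_i$, and
$Q_{z_\nu}$ is singular along $Z_\nu$. In Case B, put $u=u(z_\nu)$. As
$Q_{y_*+z_\nu}$ is singular at $u$ and $Q_{y_*}$ is singular at $x_*$,
we have
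\[
Q_{z_\nu}(x_*+u)=2Q_{z_\nu}(x_*,u)
=2Q_{y_*+z_\nu}(x_*,u)-2Q_{y_*}(x_*,u)=0.
\]
Hence Lemma~\ref{lem:general}(iii) applies in all three cases.

\smallskip
\noindent\textit{Step 3: $Q_{y_*}=0$ in Case B.}
We now know that $Q_v=0$ for the $p+1$ vectors $v$ in
\eqref{eq:extra}. So $Q_{y_*}=Q_{y_*+v}$ is singular at each $u(v)$,
which means that $\psi_*(u(v))=0$. Together with the outer vectors,
this gives $k+p+1=n$ zeros, and $\psi_*=0$ by
Lemma~\ref{lem:general}(ii).

\smallskip
\noindent\textit{Step 4: $f=0$.}
We have shown that $Q_y=0$ for all $y\in L'$. Consider the $k-1$ outer
vectors other than $x_0$ and the $n-k$ vectors $u_i\in z+Y$. Every
$Q_v$ vanishes at them, by \eqref{eq:base}. By
Lemma~\ref{lem:general}(i) and (ii), they lie outside $E+L'$ and form
a basis with $x_0$. Lemma~\ref{lem:last} gives $f=0$.

\smallskip
This settles Cases A and B. In Case C, for any $f\in R$, the form
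$\psi_*$ vanishes at the $k$ independent outer vectors, so it lies in
a fixed space of dimension $n-k=p+2$. Thus \eqref{eq:caseC} amounts to
at most $(p+2)+p$ linear conditions on $R$, and $\dim R\leq2p+2$.
Finally, let $f\in R$ be singular at $(x_*',y_*)$. Then $t_*\psi_*$ is
singular at a vector where $t_*\neq0$, so $\psi_*=0$. Together with
\eqref{eq:base}, this gives \eqref{eq:caseC}, and hence $f=0$.
\end{proof}

\subsection{Classification}

\begin{theorem}[Bernardi--Canino--Isoldi]\label{thm:main}
Let $n\geq3$ and $s\geq1$. Then
\[
\dim\sigma_s(F_{(2,1),n})
=\min\left\{\frac{n(n^2-1)}{3},\ s(2n-2)\right\}-1,
\]
except for $(n,s)=(3,2)$ and $(n,s)=(4,3)$, where the dimension is
smaller by exactly one.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:terracini}, it is enough to determine
$h(n,s)$, and $h(n,1)$ is always expected. For $n=3,4$,
Proposition~\ref{prop:cyclic} gives $h(n,s)=0$ for $s\geq n$. The
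remaining values $h(3,2)$, $h(4,2)$, $h(4,3)$ are $1$, $8$, $3$ by
Proposition~\ref{prop:defective}, while the expected ones are $0$,
$8$, $2$.

For $n\geq5$, we show by induction that every $h(n,s)$ is expected.
Since $s_5=5$ and $s_6=7$, the cases $n=5,6$ follow from
Proposition~\ref{prop:cyclic} and Remark~\ref{rem:critical}. Let
$n\geq7$ and assume the claim for $n-2$. A general configuration
satisfies the conclusions of both Proposition~\ref{prop:trace} and
Proposition~\ref{prop:residual}. In Cases A and B, we have $r+k=s_n$
and obtain $h(n,s_n)=0$. In Case C, we have $r+k=s_n-\frac13$ and
obtain
\[
h(n,\lfloor s_n\rfloor)\leq2p+2=\frac{2n-2}{3},\qquad
h(n,\lceil s_n\rceil)=0.
\]
Remark~\ref{rem:critical} completes the induction.
\end{proof}

\begin{thebibliography}{BFCM22}

\bibitem[AB09]{AB}
H.~Abo and M.~C. Brambilla,
\emph{Secant varieties of Segre--Veronese varieties
$\PP^m\times\PP^n$ embedded by $\cO(1,2)$},
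Experiment. Math. \textbf{18} (2009), 369--384.

\bibitem[AH95]{AH}
J.~Alexander and A.~Hirschowitz,
\emph{Polynomial interpolation in several variables},
J. Algebraic Geom. \textbf{4} (1995), 201--222.

\bibitem[AOP09]{AOP}
H.~Abo, G.~Ottaviani, and C.~Peterson,
\emph{Induction for secant varieties of Segre varieties},
Trans. Amer. Math. Soc. \textbf{361} (2009), 767--792.

\bibitem[BCI26]{BCI}
A.~Bernardi, S.~Canino, and V.~A. Isoldi,
\emph{Secant varieties of flag varieties via Schur apolarity},
arXiv:2609.09301, 2026.

\bibitem[BD04]{BD04}
K.~Baur and J.~Draisma,
\emph{Higher secant varieties of the minimal adjoint orbit},
J. Algebra \textbf{280} (2004), 743--761.

\bibitem[BD10]{BD10}
K.~Baur and J.~Draisma,
\emph{Secant dimensions of low-dimensional homogeneous varieties},
Adv. Geom. \textbf{10} (2010), 1--29.

\bibitem[BFCM22]{BFCM}
A.~Barbosa Freire, A.~Casarotti, and A.~Massarenti,
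\emph{On secant dimensions and identifiability of flag varieties},
J. Pure Appl. Algebra \textbf{226} (2022), 106969.

\bibitem[BO08]{BO}
M.~C. Brambilla and G.~Ottaviani,
\emph{On the Alexander--Hirschowitz theorem},
J. Pure Appl. Algebra \textbf{212} (2008), 1229--1251.

\bibitem[Cha02]{Ch}
K.~A. Chandler,
\emph{Linear systems of cubics singular at general points of
projective space},
Compositio Math. \textbf{134} (2002), 269--282.

\bibitem[TBC23]{BC}
A.~Taveira Blomenhofer and A.~Casarotti,
\emph{Nondefectivity of invariant secant varieties},
arXiv:2312.12335, 2023.

\bibitem[Ter11]{Ter}
A.~Terracini,
\emph{Sulle $V_k$ per cui la variet\`a degli $S_h$ $(h+1)$-seganti ha
dimensione minore dell'ordinario},
Rend. Circ. Mat. Palermo \textbf{31} (1911), 392--396.

\end{thebibliography}

\end{document}
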